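# A short proof of the bulk asymptotics of the Gaussian β-ensemble characteristic polynomial

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lambert and Paquette described the characteristic polynomial of the Gaussian β-ensemble in the bulk by a log-correlated martingale, the complex sine equation and a convergent remainder. We give a short proof of their theorem. It uses neither their two earlier papers nor any coupling, and it needs only four moments of the entries. The main tools are a summation by parts, the Christoffel–Darboux identity and a second-moment recursion.

## 1. Introduction

### 1.1 Known results

Dumitriu and Edelman [DE] realised the Gaussian β-ensemble (GβE) as the spectrum of a random Jacobi matrix. Valkó and Virág [VV1] found its bulk limit, and Killip and Stoiciu [KS] found that of the circular ensemble. The corresponding limit of characteristic polynomials is the stochastic zeta function of [VV2]. Central limit theorems for the log-characteristic polynomial are due to Augeri, Butez and Zeitouni [ABZ] and to Bourgade, Mody and Pain [BMP].

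The most precise bulk result is Theorem 1.1 of Lambert and Paquette [LP]. To my knowledge theirs is the only proof. It rests on their strong approximations in the hyperbolic regime [LP1] and at the edge [LP2]. The newer approaches to the bulk limit in [PP] and [BH] concern limit operators and point processes, and do not give this expansion.

### 1.2 Setting

Fix $\beta>0$. Let $\mathbf A$ be a semi-infinite Jacobi matrix with independent diagonal entries $b_k$ and off-diagonal entries $a_k>0$. Put
$$X_k=b_{k+1}/\sqrt2,\qquad Y_k=(a_k^2-\beta k)/\sqrt{2\beta k},\qquad \mathcal F_n=\sigma(b_1,X_k,Y_k:k\le n).$$
We assume that, for some $K\ge0$ and all $k>K$, **the variables $X_k,Y_k$ have mean 0, variance 1 and uniformly bounded fourth moments.** This covers the sub-Gaussian models of [LP]. It also covers the GβE ($b_k\sim\mathcal N(0,2)$, $a_k\sim\chi_{\beta k}$, $K=0$) without truncation.

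For $u\in\mathbb R$ let
$$P_n=\det(2u-\beta^{-1/2}\mathbf A_{n\times n}),\qquad p_n=e^{-u^2}P_n/\sqrt{n!},\qquad q_n=\sqrt{n+1}\,p_{n+1}-up_n .$$
The normalised characteristic polynomial of [LP] is $\Phi_N(z)=(N/2\pi)^{1/4}p_N(\sqrt Nz)$. Set
$$s_n=|u^2-n|^{1/2},\quad \delta_n=\frac1{s_n},\quad r_n=\begin{cases}\operatorname{sgn}(u)s_n,&n\le u^2,\\ is_n,&n>u^2,\end{cases}\quad J_n=\frac{u-r_n}{\sqrt n}=\frac{\sqrt n}{u+r_n},$$
and $\ell=\max(1,\lceil u^2\rceil)^{1/3}$. Then $|J_n|\le1$, and $J(x):=J_N(\sqrt Nx)$ does not depend on $N$. For $n>u^2$ we have $J_n=e^{-i\theta_n}$ with $\theta_n\in(0,\pi)$.

**The phase.** Let $\nu_n$ count the zeros of $P_n$ in $[u,\infty)$. For $s>0$ put
$$\phi_n[s]=\pi\nu_n-\arctan\frac{q_n}{sp_n}\ \in\ I_{\nu_n}:=[\pi\nu_n-\tfrac\pi2,\pi\nu_n+\tfrac\pi2),$$
taking the left endpoint when $p_n=0$. By interlacing, $\nu_n-\nu_{n-1}\in\{0,1\}$, and $\phi_n[s]$ is an argument of $p_n-iq_n/s$ that is continuous in $u$. Let $\xi_n^\pm=p_n\pm q_n/r_n$. For $n>u^2$ define
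$$\phi_n=\phi_n[s_n],\qquad \Psi_n=\log|\xi_n^+|+i\phi_n,\qquad w_n=e^{-2i\phi_n}=\xi_n^-/\xi_n^+ .$$
Thus $p_n=\Re e^{\Psi_n}$. If $n=u^2$, put $w_n=-1$.

**The martingale.** For $k>K$ with $|k-u^2|\ge\ell$ let
$$g_k=\frac{X_k+J_kY_k}{\sqrt2\,r_k},\qquad g_k^*=\frac{J_k^2X_k+J_kY_k}{\sqrt2\,r_k},\qquad h_k=\mathbf 1_{k>u^2}\,g_k^*w_{k-1}.$$
For other $k$ these are zero. Put $\Delta_k=g_k+h_k$. Then $M_n(u)=\sum_{k\le n}\Delta_k$ is an $(\mathcal F_n)$-martingale. Brackets $[\cdot,\cdot]$ are predictable and bilinear.

**The complex sine equation.** Let $Z$ be a complex Brownian motion with $[Z,Z]=0$ and $[Z,\bar Z]_t=2t$. The equation is
$$d\omega_t(\lambda)=\frac{i\pi\lambda}{\sqrt t}\,dt+\sqrt{\frac2{\beta t}}\,\bigl(1-e^{-i\Im\omega_t(\lambda)}\bigr)\,dZ_t,\qquad\omega_0=0. \tag{1}$$

### 1.3 The theorem

Let $\varrho(z)=\frac2\pi\sqrt{1-z^2}$, $F(z)=\int_z^1\varrho$ and $\mathrm c_\beta=\frac14-\frac1{2\beta}$. For $u=\sqrt Nz$ define
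$$\varphi_N(\lambda)=2\Psi_N\Bigl(u+\frac{\lambda}{\sqrt N\varrho(z)}\Bigr)-2\Psi_N(u),$$
$$\Omega_N=\tfrac14\log\tfrac N{2\pi}+\Psi_N(u)-i\pi NF(z)+\mathrm c_\beta\log(1-z^2)+M_N(u)/\sqrt\beta .$$
Whenever the shifted point lies in $(-1,1)$, these definitions give
$$\Phi_N\Bigl(z+\frac\lambda{N\varrho(z)}\Bigr)=(1-z^2)^{-\mathrm c_\beta}\,\Re\exp\Bigl(i\pi NF(z)+\tfrac12\varphi_N(\lambda)-\frac{M_N(u)}{\sqrt\beta}+\Omega_N\Bigr).$$

**Theorem.** *Let $z=z(N)\in(-1,1)$ satisfy $N^{1/3}\varrho(z)\to\infty$.*

**(a)** *In finite-dimensional distributions, $(\phi_N(u)\bmod2\pi,\ \varphi_N(\lambda))\Rightarrow(\alpha,\ \omega_1(-\lambda))$, where $\alpha$ is uniform and independent of $\omega$. The convergence of $\Im\varphi_N$ is locally uniform in $\lambda$.*

**(b)** *Let $x=x(N)\in\mathbb R$ and $v=\sqrt Nx$. Put $\epsilon^{-1}=\max(N^{1/3},N\varrho(z)^2)$ and $\log_\epsilon(1-\zeta)=-\sum_{k\epsilon<1}\zeta^k/k$. Then*
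$$[M_N(v),M_N(u)]=-2\log_\epsilon\bigl(1-J(x)J(z)\bigr)+O_{\mathbb P}(1),$$
$$[M_N(v),\overline{M_N(u)}]=-2\log_\epsilon\bigl(1-J(x)\overline{J(z)}\bigr)+O_{\mathbb P}(1).$$
*If $|x-z|\gg N^{-2/3}\max(|z|,N^{-1/2})^{-1/3}$, the errors tend to 0 in probability, and $\log_\epsilon$ may be replaced by $\log$.*

**(c)** *The sequence $\Omega_N$ is tight. If $\sqrt Nz$ is constant, it converges in probability. If $\sqrt Nz\to+\infty$, then $\Omega_N+2i\mathrm c_\beta\arcsin z$ converges to a law depending only on $\beta$. If $\sqrt Nz\to-\infty$, it converges to the conjugate law.*

This is [LP, Theorem 1.1], where $z(N)$ is understood to converge and keep its sign in (c). Three points of the printed text are corrected to agree with the arguments of [LP].

- The limit in (a) is printed as $\omega_1(\lambda)$. The phase decreases in $z$, and [LP, §7] works at $z-\lambda/(N\varrho)$.
- Our $M$ is the martingale derived in [LP, §3.2]. The definition in their introduction has the opposite sign on $h_k$.
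- The printed theorem claims vanishing errors in (b) as soon as $|x-z|/\epsilon\to\infty$. That claim is false, as we show in §6. Our range is the one in their proposition on the correlation structure, from which they derive this part.

### 1.4 What is new

The weaker moment assumption is new, and the proof is simpler in four ways.

1. A second-moment recursion and a routine diffusion limit (§5) replace both [LP1] and [LP2]. The stochastic Airy function is not needed.
2. The Christoffel–Darboux identity (§4) deduces the comparison of nearby phases from one-point asymptotics. It replaces the second linearisation and the stopping-time analysis of [LP, §5].
3. One summation by parts (§3) replaces all the block decompositions of [LP, §3.3 and §6.2].
4. The martingale central limit theorem (§7) replaces the five-step coupling of [LP, §7].

The variable $\xi^+$, the martingale and the primitive in (3) come from [LP]. The division into three regimes appears in [LP1, ABZ]. Summation by parts for Prüfer phases is a known device; see [KLS, KS, VV1]. The uniformity argument in §7 follows the idea used in [VV1, LP].

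## 2. Preliminaries

### 2.1 Conventions and standard tools

Write $\sigma=\sqrt{2/\beta}$, $\Lambda_k=1+|X_k|+|Y_k|$, $\mathbb E_k=\mathbb E[\,\cdot\mid\mathcal F_k]$ and $n(t)=\lceil u^2+t\ell\rceil$. A prime denotes evaluation at a second point $v$, and $\tau=|u-v|$.

The symbol $O_1(a)$ denotes a variable with $L^1$ norm $O(a)$. The symbol $o_*(1)$ denotes a variable that tends to 0 in probability as $N\to\infty$ and then $T\to\infty$. We often use
$$|u|\le\ell^{3/2},\qquad \sum_{|k-u^2|\ge T\ell}\delta_k^j\lesssim(T\ell)^{1-j/2}\quad(j>2).$$

Besides elementary martingale theory and Itô calculus, we use three general facts.

**(T1)** [EK, Theorem 7.1.4]. Let $Y^N$ be vector-valued step martingales on a compact interval, starting from 0. Suppose that the expected sum of the fourth powers of their jumps tends to 0, and that their brackets converge in probability to a continuous deterministic function. Then $Y^N$ converges in law to the continuous Gaussian martingale with that bracket.

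**(T2)** [KP, Theorems 2.2 and 5.4]. Let $Y^N$ be a martingale plus a deterministic function, with $L^2$ norm and total variation respectively bounded in $N$. Let $U^N$ be adapted, and suppose $(U^N,Y^N)\Rightarrow(U,Y)$ with continuous limits. Then $\int U^N_-dY^N\Rightarrow\int U\,dY$ jointly. If $X^N=U^N+\int f(X^N_-)\,dY^N$ with $f$ Lipschitz, then $X^N$ converges jointly to the solution of the limiting equation.

**(T3)** If $X_{N,T}\Rightarrow X_T$ for each large $T$ and $X_N-X_{N,T}=o_*(1)$, then $X_N$ and $X_T$ converge in law to a common limit. This holds because the Prokhorov metric is complete.

The substitution $(u,b_k)\mapsto(-u,-b_k)$ preserves our hypotheses. It sends $\Psi_n$ to $\overline{\Psi_n}+i\pi n$ and conjugates $M_n$ and $\Omega_N$. Also, $\overline{\omega(-\lambda)}$ solves (1) with noise $\bar Z$. So for (a) and (c) we may assume, along subsequences, that $u\to+\infty$ or that $u$ is bounded. The hypothesis on $z$ gives
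$$S^2:=N(1-z^2)\gg N^{1/3}\ge\ell(\sqrt Nz).$$

### 2.2 Identities

Since $J_nJ_n'=(u-r_n)/(v+r_n')$ and $r_n^2-r_n'^2=u^2-v^2$, we have
$$\frac{1+J_nJ_n'}{1-J_nJ_n'}=\frac{2}{1-J_nJ_n'}-1=\frac{r_n-r_n'}{u-v}=\frac{u+v}{r_n+r_n'}. \tag{2}$$
Treating $n$ as real and using $\partial_nr_n=-1/(2r_n)$ gives
$$c_n:=\frac{1+J_nJ_n'}{2r_nr_n'}=-2\,\partial_n\log(1-J_nJ_n'),\qquad|\partial_n(J_nJ_n')|\le\delta_n\delta_n'. \tag{3}$$
Both formulas remain true with $(r_n',J_n')$ conjugated, and we then write $\tilde c_n$ for $c_n$. Where neither increment is cut off, $c_k=\mathbb Eg_kg_k'$ and $\tilde c_k=\mathbb Eg_k\bar g_k'$.

Call $u,v$ *close* if $\tau\sqrt\ell\le C_0$ for a fixed $C_0$, on which constants may then depend. In that case $|u^2-v^2|\lesssim\tau\ell^{3/2}\lesssim\ell$ and $\ell'\asymp\ell$. Since $\partial_uJ_k=-J_k/r_k$, there is a $T_0$ such that, on the range $|k-u^2|\ge T_0\ell$,
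$$|r_k'/r_k-1|+|J_k'-J_k|\lesssim\tau\ell\delta_k,\qquad \sum_k\mathbb E\bigl(|g_k'-g_k|^2+|g_k^{*\prime}-g_k^*|^2\bigr)\lesssim\tau^2\ell. \tag{4}$$

### 2.3 One step of the recursion

The three-term recurrence is
$$\sqrt{n+1}\,p_{n+1}=(2u-\sigma X_n)p_n-(\sqrt n+\sigma Y_n)p_{n-1}.$$
Equivalently,
$$p_n=\frac{up_{n-1}+q_{n-1}}{\sqrt n},\qquad q_n=\frac{r_n^2p_{n-1}+uq_{n-1}}{\sqrt n}-\sigma(X_np_n+Y_np_{n-1}). \tag{5}$$
Hence
$$\xi_n^\pm=J_n^{\mp1}\Bigl(p_{n-1}\pm\frac{q_{n-1}}{r_n}\Bigr)\mp\frac\sigma{r_n}(X_np_n+Y_np_{n-1}). \tag{6}$$

Let $n>K$ and $|n-u^2|\ge2\ell$. Substitute $2p_{n-1}=\xi_{n-1}^++\xi_{n-1}^-$ and $2q_{n-1}=r_{n-1}(\xi_{n-1}^+-\xi_{n-1}^-)$. Use $r_{n-1}/r_n=1+1/(2r_n^2)+O(\delta_n^4)$ and $|u+r_n|\ge s_n$. On either side of the turning point $n=u^2$, we get
$$J_n\begin{pmatrix}\xi_n^+\\ \xi_n^-\end{pmatrix}=\left[\begin{pmatrix}1&0\\0&J_n^2\end{pmatrix}+\frac1{4r_n^2}\begin{pmatrix}1&-1\\-J_n^2&J_n^2\end{pmatrix}-\frac1{\sqrt\beta}\begin{pmatrix}g_n&g_n^*\\-g_n&-g_n^*\end{pmatrix}+O(\delta_n^3\Lambda_n)\right]\begin{pmatrix}\xi_{n-1}^+\\ \xi_{n-1}^-\end{pmatrix}. \tag{7}$$
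The only randomness in this matrix is $(X_n,Y_n)$.

### 2.4 The deterministic part

For $n>u^2$, and also for $n<u^2$ when $u>0$, define with principal logarithms
$$D_n=(n+\tfrac12)\log(u+r_n)-\tfrac n2-ur_n-\tfrac12\log(n!\,r_n)+\tfrac1\beta\log(1-J_n^2).$$
The function $n\log(u+r_n)-n/2-ur_n$ has $n$-derivative $\log(u+r_n)$ and third derivative $O(\delta_n^4)$. So Taylor's formula and (3) give, in the range of (7),
$$D_n-D_{n-1}=-\log J_n+\frac1{4r_n^2}-\frac{\mathbb Eg_n^2}{2\beta}+O(\delta_n^4). \tag{8}$$
Stirling's formula gives
$$D_n=\mathcal A_n-\tfrac12\log(J_nr_n)+\tfrac1\beta\log(1-J_n^2)-\tfrac14\log2\pi+O(1/n), \tag{9}$$
where $\mathcal A_n=-n\log J_n-ur_n$. This function vanishes at $u=\sqrt n$ and satisfies $\partial_n\mathcal A_n=-\log J_n$ and $\partial_u\mathcal A_n=-2r_n$. In particular $\mathcal A_N=i\pi NF(z)$.

For $n>u^2$ put
$$R_n(u)=\Psi_n-D_n+M_n/\sqrt\beta.$$
Since $1-J_N^2=2J_Nr_N/\sqrt N=2\sqrt{1-z^2}\,e^{i\arcsin z}$, formula (9) yields
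$$\Omega_N=R_N(u)-2i\mathrm c_\beta\arcsin z+\tfrac1\beta\log2-\tfrac12\log2\pi+O(1/N). \tag{10}$$

## 3. After the turning point

**Lemma 1.** *On an interval of integers $k>m$, let $\chi_k=\rho_k\chi_{k-1}(1+\zeta_k)$ be adapted, with $|\chi_k|=|\rho_k|=1$. Let $\rho_k,f_k,A_k,d_k$ be deterministic, and suppose*
$$|\mathbb E_{k-1}\zeta_k|+\mathbb E_{k-1}|\zeta_k|^2\lesssim1/d_k,\qquad|f_k|\lesssim A_k,\qquad|f_{k+1}-f_k|\lesssim A_k/d_k.$$
*Then*
$$\mathbb E_m\sup_n\Bigl|\sum_{m<k\le n}f_k(1-\rho_k)\chi_{k-1}\Bigr|\lesssim\sup_kA_k+\sum_kA_k/d_k .$$

*Proof.* Write $(1-\rho_k)\chi_{k-1}=(\chi_{k-1}-\chi_k)+\rho_k\chi_{k-1}\zeta_k$. Sum the first term by parts. The second contributes a drift $O(\sum A_k/d_k)$ and a martingale of variance $O(\sup A_k\cdot\sum A_k/d_k)$. Apply Doob's inequality. ∎

For $k>K$ with $k\ge u^2+2\ell$, the first row of (7) reads
$$\frac{J_k\xi_k^+}{\xi_{k-1}^+}=1+\eta_k,\qquad\eta_k=-\frac{\Delta_k}{\sqrt\beta}+\frac{1-w_{k-1}}{4r_k^2}+O(\delta_k^3\Lambda_k). \tag{11}$$
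Thus $w_k=J_k^2w_{k-1}(1+\zeta_k)$, where $1+\zeta_k=(1+\bar\eta_k)/(1+\eta_k)$. Because $|\zeta_k|\le2$, the estimates $|\zeta_k|\lesssim|\eta_k|$ and $\zeta_k=\bar\eta_k-\eta_k+O(|\eta_k|^2)$ hold whatever the size of $\eta_k$. So Lemma 1 applies to $w$, $w'$, $ww'$ and $w\bar w'$, with
$$d_k=\min(|k-u^2|,|k-v^2|).$$

**Lemma 2.** *Let $|v|\le|u|$ and $T\ge2$. Consider an interval of integers $k>K$ on which $d_k\ge T\ell$. The maximal partial sums of the $\mathcal F_{k-1}$-conditional expectations of*
$$g_kh_k',\quad g_k\bar h_k',\quad h_kg_k',\quad h_k\bar g_k',\quad h_kh_k',\quad \mathbf 1_{k>u^2}\,\delta_k^2w_{k-1}$$
*are $O_1(1/T)$. For $h_k\bar h_k'$ the bound is $O_1\bigl(1/T+1/(\tau\sqrt{T\ell})\bigr)$.*

*Proof.* For $k>u^2$ we have $h_k=-\bar g_kJ_k^2w_{k-1}$. Up to conjugation and exchange of the two points, the first four terms and the last have the form $e_kw_{k-1}$. By (3), $|e_k|\lesssim d_k^{-1}$ and $|e_{k+1}-e_k|\lesssim d_k^{-2}$. Apply Lemma 1 with
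$$f_k=\frac{e_k}{1-J_k^2}=\frac{e_k}2\Bigl(1+\frac u{r_k}\Bigr),\qquad A_k=\frac{\ell}{d_k}.$$

Next, $\mathbb E_{k-1}h_kh_k'=c_kJ_kJ_k'\,w_{k-1}w_{k-1}'$, and here $\rho_k=(J_kJ_k')^2$. The factor $1+J_kJ_k'$ in $c_k$ cancels against $1-\rho_k$. By (2),
$$f_k=\frac{J_kJ_k'}{4r_kr_k'}\Bigl(1+\frac{u+v}{r_k+r_k'}\Bigr).$$
Since $|r_k+r_k'|=s_k+s_k'$, we can again take $A_k=\ell/d_k$.

For $h_k\bar h_k'$ the same computation gives
$$f_k=\frac{J_k\bar J_k'}{4s_ks_k'}\Bigl(1+\frac{i(s_k+s_k')}{u-v}\Bigr),$$
and we take $A_k=1/d_k+1/(\tau\sqrt{d_k})$. ∎

**Proposition 3.** *As $T\to\infty$, $\sup_{n\ge n(T)}|R_n(u)-R_{n(T)}(u)|\to0$ in probability, uniformly in $u$. In particular $R_n(u)$ has a limit $R_\infty(u)$ in probability.*

*Proof.* Fix a small constant $c>0$. Outside an event of probability $O(\sum\delta_k^4)=O(1/T)$, we have $\delta_k\Lambda_k\le c$ for all $k>n(T)$. We claim that then
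$$\Psi_k-\Psi_{k-1}=i\theta_k+\log(1+\eta_k)$$
with the principal branch.

Let $\tilde\xi=p_{k-1}+q_{k-1}/r_k$, with argument $\tilde\phi=\phi_{k-1}[s_k]\in I_{\nu_{k-1}}$. By (6), $e^{i\theta_k}\tilde\xi$ is the value of $\xi_k^+$ when $X_k=Y_k=0$. These two variables do not affect $\nu_k$, so this value has an argument in $I_{\nu_k}$.

That argument and $\tilde\phi+\theta_k$ both lie in $I_{\nu_{k-1}}\cup I_{\nu_{k-1}+1}$, so they are equal. Hence $\tilde\phi-\phi_{k-1}$ and $\phi_k-\theta_k-\tilde\phi$ lie in $(-\pi,\pi)$. Each is an argument of a number $1+O(c)$, which proves the claim.

Now (8) and (11) give
$$R_k-R_{k-1}=-\frac{w_{k-1}}{4r_k^2}-\frac{\mathbb E_{k-1}\Delta_k^2-\mathbb Eg_k^2}{2\beta}-\frac{\Delta_k^2-\mathbb E_{k-1}\Delta_k^2}{2\beta}+O(\delta_k^3\Lambda_k^3).$$
Lemma 2 with $v=u$ handles the first two terms. The third sums to a martingale of variance $O(1/T)$. The last sums absolutely to $O_1(T^{-1/2})$. ∎

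## 4. Nearby phases stay together

**Lemma 4.** *Let $\kappa=\min(\frac12,\frac1{2\beta})$ and $\mathcal E_n=(\ell/s_n^2)^\kappa+(\tau s_n)^{1/2}$. Uniformly over close pairs $u,v$,*
$$\sup_{n\ge n(T_0)}|w_n-w_n'|/\mathcal E_n=O_{\mathbb P}(1).$$

*Proof.* Assume $\tau>0$. Fix a large $T$, and put $m=n(T)$ and $n_*=\lfloor u^2+\tau^{-2}\rfloor$. Outside $[m,n_*]$, $\mathcal E_n$ is bounded below by a constant depending on $T$. So it suffices to treat $m\le n\le n_*$, and we may discard events whose probability tends to 0 as $T\to\infty$.

The Wronskian $W_n=\sqrt{n+1}\,(p_{n+1}p_n'-p_np_{n+1}')$ satisfies the Christoffel–Darboux recursion
$$W_n=\gamma_nW_{n-1}+2(u-v)p_np_n',\qquad\gamma_n=1+\sigma Y_n/\sqrt n .$$
Also $W_n=q_np_n'-p_nq_n'+(u-v)p_np_n'$, where $p_n=|\xi_n^+|\cos\phi_n$ and $q_n=-s_n|\xi_n^+|\sin\phi_n$. So (4) gives
$$\frac{W_n}{s_n|\xi_n^+\xi_n^{+\prime}|}=\sin(\phi_n'-\phi_n)+O(\sqrt\ell\,\delta_n).$$
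Define $L_n$ by $e^{L_n}=s_n|\xi_n^+\xi_n^{+\prime}|/\prod_{m<k\le n}\gamma_k$. Solving the recursion, we obtain
$$|w_n-w_n'|\lesssim\sqrt\ell\,\delta_n+e^{L_m-L_n}+\tau\sum_{m<k\le n}\delta_ke^{L_k-L_n}. \tag{12}$$

It remains to estimate $L_n$. By (9),
$$\Re D_n=-\tfrac12\log s_n+\tfrac1\beta\log(s_n/\sqrt n)+O(1).$$
On the event used in Proposition 3, $\log\gamma_k=\sigma Y_k/\sqrt k-Y_k^2/(\beta k)+O(k^{-3/2}\Lambda_k^3)$. The martingale $\sum(Y_k^2-1)/k$ is bounded in $L^2$. Apply Proposition 3 at $u$ and $v$. The terms in $\log(n/m)$ cancel, and uniformly in $n\ge m$,
$$L_n-L_m=\tfrac2\beta\log(s_n/s_m)+\mathcal N_n+O_{\mathbb P}(1).$$
Here $\mathcal N$ is a martingale whose $k$-th increment has variance $O(\delta_k^2)$.

For fixed $a>0$ and any deterministic $j\ge m$,
$$\sup_{k\ge m}\bigl(|\mathcal N_k-\mathcal N_j|-a|\log(s_k/s_j)|\bigr)=O_{\mathbb P}(1). \tag{13}$$
Indeed, by Doob's inequality the oscillation of $\mathcal N$ on $\{k:|\log(s_k/s_j)|\le2^i\}$ has second moment $O(2^i)$. So the supremum exceeds $y\ge1$ with probability $O(\sum_{i\ge0}2^i/(y+a2^i)^2)$, which tends to 0 as $y\to\infty$.

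Taking $j=m$ and $a=1/\beta$ gives $e^{L_m-L_n}\le O_{\mathbb P}(1)(s_m/s_n)^{1/\beta}$. Taking $j=n_*$ and $a=1/4$ gives $e^{L_k-L_n}\le O_{\mathbb P}(1)(\tau s_k)^{-1/2}$ for $k\le n\le n_*$. Insert both bounds in (12) and use $\sum_{m<k\le n}s_k^{-3/2}\lesssim s_n^{1/2}$. ∎

## 5. Through the turning point

**Proposition 5.**

(i) *As $u\to+\infty$, $R_\infty(u)$ converges to a law depending only on $\beta$.*

(ii) *Suppose $u\to+\infty$ or $u$ is bounded, and $\tau\sqrt\ell\to0$. Then $\Psi_{n(T)}'-\Psi_{n(T)}=o_*(1)$.*

*Proof.* For bounded $u$, (ii) follows from the continuity of each $\Psi_n$. So let $u\to+\infty$ and $\tau\sqrt\ell\to0$, and put $m_\pm=n(\pm T)$ with $T$ large. Since $v^2-u^2=o(\ell)$, all estimates below also hold at $v$, with the same times.

**Step 1: before the turning point.** For $K\le n\le m_-$ set
$$V_n=(V_n^+,V_n^-)=e^{-D_n+M_n/\sqrt\beta}\,(\xi_n^+,\xi_n^-).$$
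For fixed $n$ we have $P_n\sim(2u)^n$, so $V_K\to(\sqrt2,0)$ almost surely. By (7) and (8),
$$V_n=\bigl(\operatorname{diag}(1,J_n^2)+E_n\bigr)V_{n-1}$$
with independent real matrices $E_n$. Replace $E_n$ by 0 whenever $\delta_n\Lambda_n>1$. With probability $1-O(1/\ell)$ this changes nothing.

Expand the exponential. Then $E_n=O(\delta_n\Lambda_n)$, and $E_n$ is linear in $(X_n,Y_n)$ up to $O(\delta_n^2\Lambda_n^2)$. In the upper left entry the linear term cancels:
$$E_n^{11}=\frac{\mathbb Eg_n^2-g_n^2}{2\beta}+O(\delta_n^3\Lambda_n^3),\qquad E_n^{11}=O(\delta_n^2\Lambda_n^2).$$
These statements hold trivially when $\delta_n\Lambda_n>1$. Therefore
$$|\mathbb EE_n|+\mathbb E|E_n|^2\lesssim\delta_n^2,\qquad|\mathbb EE_n^{11}|+\mathbb E|E_n^{11}|^2\lesssim\delta_n^3. \tag{14}$$

Start this recursion at any time $m\in[K,m_-]$ from a deterministic unit vector. Let $\Pi_n=\prod_{m<k\le n}J_k^2$ and $\vartheta_n=u\delta_n^3\lesssim T^{-3/2}$. We claim that, for $m\le n\le m_-$ and in $L^2$ norm,
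$$\|V_n^-\|^2\le(V_m^-)^2\Pi_n^2+C\vartheta_n,\qquad\Bigl\|\max_{m\le k\le n}|V_k^+-V_m^+|\Bigr\|\le CT^{-1/4}. \tag{15}$$

We argue by induction, assuming also that $\|V_k^\pm\|\le2$ for $k<n$. By (14),
$$\|V_n^-\|^2\le J_n^4\|V_{n-1}^-\|^2+C\delta_n^2.$$
The sequence $\vartheta_n$ increases, and $1-J_n^4\ge1-J_n^2\ge r_n/u=\delta_n^2/\vartheta_n$. This gives the first bound.

By (14) again, the total drift of $V^+$ (in $L^2$) and the variance of its martingale part are both at most a constant times
$$\sum_k\bigl(\delta_k^3+\delta_k^2\|V_{k-1}^-\|\bigr)\lesssim T^{-1/2}+\vartheta_n\sum_k(1-J_k^2)\Pi_{k-1}+u^{1/2}\sum_k\delta_k^{7/2}\lesssim T^{-1/2}.$$
The middle sum telescopes. Doob's inequality gives the second bound. For large $T$ the two bounds imply $\|V_n^\pm\|\le2$, which closes the induction.

By linearity, the actual solution satisfies
$$\max_{K\le n\le m_-}|V_n^+-\sqrt2|+|V_{m_-}^-|=o_*(1). \tag{16}$$
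The inequality $V_n^+>0$ means $P_{n+1}>(u-r_n)P_n$. So with high probability $P_0,\dots,P_{m_-}$ are all positive. By Sylvester's criterion, $\nu_{m_-}=o_*(1)$.

**Step 2: the window.** Let $U_n=(p_n,q_n/\sqrt\ell)^{\mathsf T}$. For $n=u^2+t\ell$ with $t$ bounded, (5) gives
$$U_n-U_{n-1}=\left[\frac1\ell\begin{pmatrix}0&1\\-t&0\end{pmatrix}-\frac{\sigma(X_n+Y_n)}{\sqrt\ell}\begin{pmatrix}0&0\\1&0\end{pmatrix}+o(\ell^{-1})+o(\ell^{-1/2})X_n\right]U_{n-1},$$
with deterministic $o(\cdot)$ terms. By (T1), $\sum(X_n+Y_n)/\sqrt{2\ell}$ converges to a Brownian motion $B$. By (T2), the transfer matrices at $u$ and $v$ converge jointly, on bounded intervals of $t$, to the same limit. This limit is the invertible flow of
$$df=\dot f\,dt,\qquad d\dot f=-f\,\bigl(t\,dt+2\beta^{-1/2}dB\bigr). \tag{17}$$

For $t\ne0$ we have $r_{n(t)}/\sqrt\ell\to\sqrt{-t}$ and $-\ell\log J_{n(t)}\to\sqrt{-t}$, where $\sqrt{-t}=i\sqrt t$ for $t>0$. By (9), $D_{n(t)}+(\frac14+\frac1\beta)\log\ell$ therefore has a finite limit. On $t\le-1$, the increments of $M$ converge jointly to those of $\int dB/\sqrt{-t}$. These limits are also the same at $u$ and $v$.

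**Step 3: the entrance law.** For $T_1>T$ write $V_{m_-}=\mathcal T\,V_{n(-T_1)}$, where $\mathcal T$ is the transfer matrix of Step 1. It converges in law by Step 2. By (15) it is bounded in $L^2$, uniformly in $T_1$. By (16), $V_{n(-T_1)}\to(\sqrt2,0)$ in probability as $u\to\infty$ and then $T_1\to\infty$. So (T3) gives
$$(V_{m_-},V_{m_-}')\Rightarrow(V,V),$$
where the law of $V$ depends only on $\beta$ and $T$.

**Step 4: crossing.** Choose a ball $\mathcal B$ about $(\sqrt2,0)$, of radius in $(\frac12,1)$, whose boundary is null for $V$. Work on the event $\{V_{m_-}\in\mathcal B\}$. Then $e^{-D_{m_-}+M_{m_-}/\sqrt\beta}\,U_{n(t)}$ converges on $[-T,T]$ to a solution $(f,\dot f)$ of (17). This solution never equals $(0,0)$, and $f(-T)>0$.

We must also follow the winding. The increments of $\phi_n[\sqrt\ell]$ lie in $(-\pi,2\pi)$ and are uniformly $o_{\mathbb P}(1)$ modulo $2\pi$. An increment above $3\pi/2$ would require both $\nu_n=\nu_{n-1}+1$ and $(-1)^{\nu_{n-1}}q_{n-1}>0$. By (5) the latter gives $(-1)^{\nu_{n-1}}p_n>0$, which contradicts the former. So the increments are small, and $\phi_{n(t)}[\sqrt\ell]-\pi\nu_{m_-}$ converges to the continuous argument of $f-i\dot f$. Consequently
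$$\Xi:=\Psi_{m_+}-i\pi\nu_{m_-}-D_{m_-}+M_{m_-}/\sqrt\beta$$
converges in law, and $\Xi'$ converges jointly to the same variable.

We have $D_{m_-}'-D_{m_-}\to0$ by Step 2, and $M_{m_-}'-M_{m_-}\to0$ by (4). With (16) and $\nu_{m_-}=o_*(1)$, this proves (ii).

Finally, (T2) gives, jointly with $\Xi$,
$$M_{m_+}-M_{m_-}\Rightarrow\int_{1\le|t|\le T}\Bigl(1+\mathbf 1_{t>0}\frac{f+i\dot f/\sqrt t}{f-i\dot f/\sqrt t}\Bigr)\frac{dB}{\sqrt{-t}}.$$
Also $D_{m_+}-D_{m_-}$ converges. Hence $\mathbf 1\{V_{m_-}\in\mathcal B\}(R_{m_+}-i\pi\nu_{m_-})$ converges in law. It differs from $R_\infty(u)$ by $o_*(1)$, by Step 1 and Proposition 3. Now (T3) proves (i). ∎

**Proof of (c).** Since $S^2/\ell\to\infty$, Proposition 3 gives $R_N(u)-R_\infty(u)\to0$ in probability. The convergence statements follow from (10), Proposition 5(i) and symmetry. For bounded $u$, the family $R_m(u)$ is tight for each fixed large $m$, so $R_N(u)$ is tight by Proposition 3. Tightness in general follows by taking subsequences. ∎

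## 6. The brackets: proof of (b)

Relabel $\sqrt Nx$ and $\sqrt Nz$ as $u,v$ with $|v|\le|u|$. Along subsequences, either $\tau\sqrt\ell\to\infty$ or the points are close. The separation condition in (b) is equivalent to the first alternative.

We have $\epsilon\asymp S^{-2}$. For $|\zeta|\le1$,
$$\log_\epsilon(1-\zeta)=\log(1-\zeta)+O\Bigl(\frac\epsilon{|1-\zeta|}\Bigr),\qquad\log_\epsilon(1-\zeta)=\log\max(|1-\zeta|,\epsilon)+O(1). \tag{18}$$
The first estimate is Abel summation. For the second, use also $|\zeta^k-1|\le k\epsilon$ when $|1-\zeta|\le\epsilon$.

By (3), $|\partial_nc_n|+|\partial_n\tilde c_n|\lesssim d_n^{-2}$. So on $\{d_k\ge T\ell\}$, sums of $c_k$ or $\tilde c_k$ equal the corresponding integrals up to $O(1/T)$.

**Separated points.** Here $|u|\to\infty$. Each term of either bracket is at most $2|c_k|+2|\tilde c_k|$ in modulus, and vanishes if $d_k<1$. For fixed $T$, the set $\{d_k<T\ell\}$ contributes $o(1)$ to the brackets and to the integrals:

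- If $uv\ge0$, then $|u^2-v^2|\ge|u|\tau\gg\ell$. The bound $|c_k|,|\tilde c_k|\le\delta_k\delta_k'$ gives a contribution $O(\sqrt{T\ell/|u^2-v^2|})$.
- If $uv<0$, then $\tau\ge|u|$. By (2), $|c_k|,|\tilde c_k|\le(\delta_k+\delta_k')/\tau$, which gives $O(\sqrt{T\ell}/|u|)$.

The remaining indices form at most three intervals. Apply Lemma 2 to each, and let $N\to\infty$ and then $T\to\infty$. This gives
$$[M_N,M_N']=\int_0^Nc_n\,dn+o_{\mathbb P}(1)=-2\log(1-J_NJ_N')+o_{\mathbb P}(1),$$
and likewise with conjugates. We may integrate (3) across the turning points because $1-J_nJ_n'$ is continuous, equals 1 at $n=0$, and has positive real part when $u\ne v$.

To pass to $\log_\epsilon$ by (18), we need $S^2|1-J_NJ_N'|\to\infty$. This is clear if $|x|\ge2$. Otherwise $\ell\ll S^2$ and $s_N,s_N'\le S+\sqrt{2|u|\tau}$. Then (2) gives
$$|1-J_NJ_N'|^{-1}\lesssim1+S/\tau+\sqrt{|u|/\tau}\lesssim S\sqrt\ell+\ell=o(S^2).$$
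The conjugate case is identical.

**Close points.** Now $s_N\sim s_N'\sim S$. Fix a large $T$, and let $m_+=n(T)$ and $m_-=\max(n(-T),0)$. Between these times there are $O(\ell)$ terms, each of size $O(1/\ell)$. Elsewhere, (4) lets us replace $c_k$ by $\mathbb Eg_k^2$ and $\tilde c_k$ by $\mathbb E|g_k|^2$, at total cost $O(1)$.

We have $|1-J_{m_\pm}^2|\asymp1/\ell$, and $g_k$ is real for $k\le m_-$. By (3), up to errors $O(1)$,
$$\sum_{k\le m_-}\mathbb Eg_k^2=2\log\ell,\qquad\sum_{m_+<k\le N}\mathbb Eg_k^2=-2\log\bigl(\ell\,|1-J_N^2|\bigr),\qquad\sum_{m_+<k\le N}\mathbb E|g_k|^2=\log\frac{S^2}\ell .$$
By Lemma 2, all other sums are $O_1(1)$, except that of
$$\mathbb E_{k-1}h_k\bar h_k'=\tilde c_kJ_k\bar J_k'w_{k-1}\bar w_{k-1}'=\delta_k^2\bigl(1+O(\sqrt\ell\,\delta_k+|w_{k-1}-w_{k-1}'|)\bigr).$$
Split this sum at $\max(m_+,u^2+\tau^{-2})$. The later part is $O_1(1)$ by Lemma 2. On the earlier part $\sum\delta_k^2\mathcal E_{k-1}=O(1)$, so by Lemma 4 that part equals $\log(\min(S^2,\tau^{-2})/\ell)+O_{\mathbb P}(1)$. Therefore
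$$[M_N,M_N']=-2\log|1-J_N^2|+O_{\mathbb P}(1),\qquad[M_N,\bar M_N']=2\log\min(S^2,S/\tau)+O_{\mathbb P}(1).$$
Finally, (2) gives
$$|1-J_NJ_N'|^{-1}\asymp|1-J_N^2|^{-1}\asymp1+|u|/S\lesssim S^2,\qquad|1-J_N\bar J_N'|\asymp\tau/S.$$
With (18), this proves (b). ∎

**Why $|x-z|/\epsilon\to\infty$ does not give vanishing errors.** Take the GβE with $z=0$ and $x=N^{-3/4}$. Then $|x-z|/\epsilon\to\infty$, and the main term of the first bracket tends to $-2\log2<-1$.

Fix a large $m$. The term $k=1$ of this bracket is zero. For $2\le k\le m$, the $k$-th term tends to $2w_{k-1}(0)/k$. The event $\{\Re w_k(0)>0\text{ for }1\le k<m\}$ has positive probability, because $q_k/p_k$ has full support given $\mathcal F_{k-1}$.

We have $\sum_{k>m}|c_k|\to0$. The other terms with $k>m$ sum to $O_1(1/m)$ conditionally on $\mathcal F_m$, since Lemma 1 is a conditional estimate. So the real part of the bracket exceeds $-1$ with probability bounded away from zero. The error therefore does not tend to 0.

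## 7. The local limit: proof of (a)

Let $\omega^\varepsilon$ solve the equation in (1) on $[\varepsilon,1]$, with $\omega_t^\varepsilon=0$ for $t\le\varepsilon$.

**Lemma 6.** *Let $\tilde\omega$ be another solution on $[\varepsilon,1]$, with the same $\lambda$ and $Z$. For every $a>0$,*
$$\mathbb P\Bigl(\sup_{[\varepsilon,1]}|\tilde\omega-\omega^\varepsilon|>3a\Bigm|\tilde\omega_\varepsilon\Bigr)\le2|\tilde\omega_\varepsilon|/a. \tag{19}$$
*As $\varepsilon\to0$, $\omega^\varepsilon$ converges uniformly in probability to the unique continuous solution $\omega$ of (1). The map $\lambda\mapsto\Im\omega_1(\lambda)$ has a continuous version.*

*Proof.* We may assume $|\tilde\omega_\varepsilon|\le a$. The difference $\Theta=\tilde\omega-\omega^\varepsilon$ is a martingale. Its real and imaginary parts have the same bracket, with density at most $2(\Im\Theta)^2/(\beta t)$.

Hence $\Im\Theta$ keeps its sign, and reaches modulus $a$ with probability at most $|\Theta_\varepsilon|/a$. Up to that time its expected bracket is at most $a|\Theta_\varepsilon|$. Doob's inequality for the stopped real part gives (19).

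For $\lambda>\lambda'$, the difference $y_t=\Im\omega_t^\varepsilon(\lambda)-\Im\omega_t^\varepsilon(\lambda')$ has positive drift and bracket density at most $2y_t^2/(\beta t)$. So it is nonnegative. Comparing with $\lambda=0$ gives $\mathbb E|\Im\omega_t^\varepsilon|\le2\pi|\lambda|\sqrt t$. Since $|1-e^{-iy}|^2\le2|y|$, it follows that $\mathbb E\sup_{s\le t}|\omega_s^\varepsilon|^2\lesssim\sqrt t$, uniformly in $\varepsilon$. With (19), this proves convergence and uniqueness.

For continuity we argue as in [LP, Appendix A]. For $1<p<1+\beta/2$, Itô's formula gives
$$\frac d{dt}\|y_t\|_{L^p}\le\frac{\pi(\lambda-\lambda')}{\sqrt t}+\frac{p-1}{\beta t}\|y_t\|_{L^p}.$$
Thus $\|y_1\|_{L^p}\lesssim\lambda-\lambda'$ uniformly in $\varepsilon$, and Kolmogorov's criterion applies. ∎

**The discrete equation.** Fix $\lambda$ and let $u=\sqrt Nz$. The shifted point is $v=u+\pi\lambda/(2S)$, so $\tau\sqrt\ell\to0$. Put $\varphi_n=2(\Psi_n'-\Psi_n)$, $m=n(T)$ and $k(t)=\lfloor u^2+tS^2\rfloor$. Note that $k(1)=N$.

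For $n\ge m$ we have $\partial_uD_n=-2is_n+O(\sqrt\ell)$. Hence $D_n'-D_n=-i\pi\lambda s_n/S+o(1)$. Also
$$\Delta_k'-\Delta_k=(g_k'-g_k)+(g_k^{*\prime}-g_k^*)w_{k-1}'+h_k\bigl(e^{-i\Im\varphi_{k-1}}-1\bigr).$$
By (4), the first two terms sum to negligible martingales. Propositions 3 and 5(ii) now give, uniformly for $m\le n\le N$,
$$\varphi_n=-2\pi i\lambda\frac{s_n}S+\frac2{\sqrt\beta}\sum_{m<k\le n}\bigl(1-e^{-i\Im\varphi_{k-1}}\bigr)h_k+o_*(1). \tag{20}$$

By Lemma 4, the conditional variances of this sum up to time $k(\varepsilon)$ add up to
$$\sum_{m<k\le k(\varepsilon)}\delta_k^2|w_{k-1}-w_{k-1}'|^2\le O_{\mathbb P}(1)\,(T^{-2\kappa}+\sqrt\varepsilon).$$
Stopping and Doob's inequality show that $\varphi_{k(\varepsilon)}$ is tight, and that
$$\varphi_{k(\varepsilon)}\to0\quad\text{in probability as }N\to\infty\text{ and then }\varepsilon\to0. \tag{21}$$
For increments after time $k(\varepsilon)$, the error in (20) does not depend on $T$, so it is $o_{\mathbb P}(1)$.

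**The noise.** For $t\in[\varepsilon,1]$ let $(G_t^N,H_t^N)=\sum_{k(\varepsilon)<k\le k(t)}(g_k,h_k)$. Its brackets behave as follows.

- $[G^N,\bar G^N]_t$ and $[H^N,\bar H^N]_t$ tend to $\log(t/\varepsilon)$.
- $[H^N,H^N]$, $[G^N,H^N]$ and $[G^N,\bar H^N]$ tend to 0, by Lemma 2.
- $[G^N,G^N]$ is deterministic with increments at most $\delta_k^2$, so it has a continuous limit along a subsequence.

The fourth moments of the jumps sum to $O(1/(\varepsilon S^2))$. By (T1), $(G^N,H^N)$ converges to a pair of independent Gaussian martingales $(G,H)$, and we can write $dH=dZ/\sqrt{2t}$.

The hypotheses of (T1) survive conditioning on $\mathcal F_{k(\varepsilon)}$-events of probability bounded below. So $(G,H)$ is independent of any joint limit of $\mathcal F_{k(\varepsilon)}$-measurable variables.

**The phase.** By Proposition 3,
$$\phi_{k(t)}=\phi_{k(\varepsilon)}+\Im(D_{k(t)}-D_{k(\varepsilon)})-\Im(G_t^N+H_t^N)/\sqrt\beta+o_{\mathbb P}(1). \tag{22}$$
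The variance of $\Im H_t$ is $\frac12\log(t/\varepsilon)$. So for every integer $j\ne0$,
$$\limsup_N|\mathbb Ee^{ij\phi_{k(t)}}|\le(\varepsilon/t)^{j^2/(4\beta)}.$$
Letting $\varepsilon\to0$ shows that $\phi_{k(t)}\bmod2\pi$ is asymptotically uniform for every $t\in(0,1]$.

**Joint convergence.** Fix $\lambda_1,\dots,\lambda_d$ and $\varepsilon$. Pass to a subsequence along which the noise, $\phi_{k(\varepsilon)}\bmod2\pi$, the values $\varphi_{k(\varepsilon)}(\lambda_j)$ and $\Im(D_N-D_{k(\varepsilon)})\bmod2\pi$ converge jointly.

The limit of $\phi_{k(\varepsilon)}\bmod2\pi$ is uniform and independent of $(G,H)$. By (22), the limit $\alpha$ of $\phi_N\bmod2\pi$ has the same two properties. In particular $\alpha$ is independent of $\omega^\varepsilon$.

By (20) and (T2), each $\varphi_{k(t)}(\lambda_j)$ converges jointly to a solution on $[\varepsilon,1]$ of the equation in (1), with parameter $-\lambda_j$. By (19) and (21), its distance from $\omega^\varepsilon(-\lambda_j)$ tends to 0 in probability as $\varepsilon\to0$. Since $\omega^\varepsilon\to\omega$, every subsequential limit has the law claimed in (a).

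**Local uniformity.** The function $y=P_{N+1}/P_N$ increases between its poles, and
$$\phi_N(v)=\pi\nu_N(v)-\arctan\frac{y(v)-v}{s_N(v)}.$$
Replacing the fraction by $(y(v)-u)/S$ gives a continuous decreasing function of $v$. The replacement changes $\phi_N(v)$ by $O(\tau/S+|\log(s_N(v)/S)|)$, which tends to 0 uniformly for bounded $\lambda$.

Monotone processes that converge in finite-dimensional distributions to a continuous process converge locally uniformly. The limit is continuous by Lemma 6. This proves (a) and completes the proof of the theorem. ∎
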